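\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\mathfrak d}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Global stability of a rigid body in a Poiseuille flow]{Global exponential stability of a spring-mounted rigid body of general shape in a 2D Poiseuille flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a rigid body held by undamped springs in an unbounded 2D channel filled with a Navier--Stokes fluid, with a Poiseuille flow prescribed at infinity. For an ellipse, Bonheure, Hillairet, Patriarca and Sperone proved that the system returns to equilibrium when the pressure drop is below a threshold that depends on the initial data. We show that, for Hooke's law and a large class of nonlinear springs, one threshold works for all initial data, and that the convergence is exponential with a rate independent of the data. This holds for a generic smooth body, which need not be convex or symmetric. Positively curved bodies may also translate horizontally. We further prove that a smooth body of any shape, with diameter less than the width of the channel, never reaches the walls in finite time, whatever the pressure drop.
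\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
An elastically mounted obstacle in a channel is one of the simplest models of flow-induced vibration. When the inflow is weak, one expects viscosity to bring the obstacle back to a steady position however violently it has been displaced, although the springs dissipate nothing. The walls make this hard to prove. A body close to a wall is almost frozen by lubrication forces, so the springs do very little work on it, while the inflow keeps supplying energy. Moreover, the body rolls along the wall much more easily than it leaves it. We show that a weak inflow cannot use these effects to trap the body, and that the meaning of ``weak'' does not depend on the initial state.

\subsection{Model}
We use the dimensionless variables of \cite{BHPS}. The channel is $A=\R\times(-L,L)$, and the Poiseuille flow with pressure drop $p_0\ge0$ is
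\[
v_p=\tfrac{p_0}{2}(L^2-x_2^2)\,\widehat e_1 .
\]
The reference body $B_{eq}$ is the closure of a bounded, simply connected $C^\infty$ domain. It has mass $m>0$, moment of inertia $J>0$ and centre of mass at the origin. Throughout, we assume
\begin{equation}\label{eq:diam}
\delta_0\doteq 2L-\operatorname{diam}B_{eq}>0 .
\end{equation}
For $q=(b,h,\theta)\in\R^3$ and $\zeta\in\R^3$ we set
\[
B(q)=(b,h)+Q(\theta)B_{eq},\quad \Omega(q)=A\setminus B(q),\quad
V_q\zeta\,(x)=(\zeta_1,\zeta_2)+\zeta_3\,(x-(b,h))^\perp ,
\]
where $Q(\theta)$ is the rotation of angle $\theta$. The position $q$ ranges over a space $\PP$, which is either
\[
\PP_2=\{0\}\times\R^2\quad\text{(the model of \cite{BHPS})}\qquad\text{or}\qquad\PP_3=\R^3 .
\]
We write $\Q=\{q\in\PP: B(q)\subset A\}$ and $\dd(q)=\operatorname{dist}(B(q),\partial A)$. For $q\in\partial\Q$, the points of $B(q)\cap\partial A$ are called \emph{contact points}. By \eqref{eq:diam} they all lie on the same wall. The springs derive from a potential $H\in C^\infty(\PP)$ with $H\ge0$ on $\overline\Q$.

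Let $\mathsf m=\operatorname{diag}(m,m,J)$, let $\Sigma=\nabla U+\nabla U^\top-\Pi\,\mathbb I$ be the stress tensor, and let $\widehat n$ be the outer normal to $\Omega(q)$. The system is
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&\partial_tU+(U\cdot\nabla)U=\nabla\cdot\Sigma,\qquad \nabla\cdot U=0\qquad\text{in }\Omega(q(t)),\\
&U=0\ \text{ on }\partial A,\qquad U=V_qq'\ \text{ on }\partial B(q),\qquad U\to v_p\ \text{ as }|x_1|\to\infty,\\
&\big(\mathsf m q''+\nabla H(q)\big)\cdot\zeta=-\int_{\partial B(q)}\Sigma\widehat n\cdot V_q\zeta\qquad\text{for all }\zeta\in\PP .
\end{aligned}\right.
\end{equation}
We extend $U$ by $V_qq'$ inside the body. An \emph{initial datum} consists of $q_0\in\Q$, $q_0'\in\PP$ and a divergence-free field $U_0\in v_p+L^2(A)$ that is tangent to $\partial A$ and equals $V_{q_0}q_0'$ on $B(q_0)$. We measure its size by
\[
E_0=\|U_0-v_p\|_{L^2(\Omega(q_0))}^2+|q_0'|^2+H(q_0).
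\]

\subsection{Previous related references}
Solutions of fluid-solid systems up to the first collision were constructed in \cite{CST,DE,Tak}, among others. The absence of collisions for a disk is due to Hesla \cite{Hesla} and Hillairet \cite{Hil}. G\'erard-Varet and Hillairet \cite{GVH} treated symmetric bodies in vertical translation and showed that sufficiently rough ones can collide. In three dimensions, collisions can occur in smooth geometries with more than one contact point \cite{HT}. Starovoitov \cite{Star} bounded the velocity of a body near a wall in terms of the dissipation, and observed that such bounds alone exclude sufficiently flat contacts; see also \cite{FT}. The survey \cite{Osch} gives further references.

Steady states of spring-mounted bodies in channels are studied in \cite{BBGGP,BG,BGG}. The evolution problem and its attractor are studied in \cite{GPP,Pat}, where a singular restoring force keeps the body away from the walls. In a bounded container without inflow, decay to rest is proved in \cite{BFRZ} regardless of collisions.

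The closest work is \cite{BHPS}, which treats an ellipse of major semi-axis $1$, with $L>2$ and $\PP=\PP_2$. Its authors introduce a potential energy of contact and exclude collisions. Their main results, \cite[Theorems 1.1 and 1.2]{BHPS}, state that for each initial datum there is a threshold on $p_0$ below which the ellipse stays at a positive distance from the walls and the solution converges to the steady state. Other shapes, non-convex bodies and horizontal translation are left open there. We know of no later improvement of these theorems.

\subsection{Main contributions}
Weak solutions are defined in Section \ref{sec:weak}. Our first result needs no further assumption on the body, the springs or the pressure drop.

\begin{theorem}\label{th:A}
Let $p_0\ge0$. For every initial datum, \eqref{eq:system} has a global weak solution. Every weak solution on a bounded interval $[0,T)$ satisfies $\inf_{t<T}\dd(q(t))>0$ and extends to a global one.
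\end{theorem}

For the long-time behavior we need a condition on the shape.
\begin{itemize}
\item[(B)] For every $q\in\partial\Q$, the curvature of $\partial B(q)$ is nonzero at each contact point. There are at most two contact points if $\PP=\PP_2$, and only one if $\PP=\PP_3$.
\end{itemize}
Every convex body of positive curvature satisfies (B). For $\PP=\PP_2$, condition (B) can fail only if some line is tangent to $\partial B_{eq}$ at three points, or meets it with multiplicity at least four at one point. By multijet transversality \cite[Chapter II]{GG}, a generic smooth curve has no such line. In particular, (B) allows non-convex bodies.

We call $\xi\in\PP$ \emph{separating} at $q\in\overline\Q$ if the inward normal component of $V_q\xi$ is positive at every contact point. This is no restriction when $q\in\Q$. The conditions on the springs are the following.
\begin{itemize}
\item[(H1)] $0\in\Q$, $H(0)=0$, $\nabla^2H(0)$ is positive definite, and $H(q)\to\infty$ as $|q|\to\infty$ in $\overline\Q$. At each $q\in\overline\Q\setminus\{0\}$ some separating vector $\xi$ satisfies $\nabla H(q)\cdot\xi<0$.
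\item[(H2)] There are $c>0$ and a bounded field $\xi\in C^1(\PP;\PP)$ with bounded gradient such that, for all sufficiently large $q\in\overline\Q$, we have $\nabla H(q)\cdot\xi(q)\le-c$ and the inward normal component of $V_q\xi(q)$ is at least $c$ at every contact point.
\end{itemize}
Condition (H1) says that the springs have no rest position other than $0$, even with the support of a wall. Condition (H2) makes this uniform at infinity. Both hold if $B_{eq}\subset\{|x|<L\}$ and $H=H_1(b)+H_2(h)+H_3(\theta)$, where
\[
H_i(0)=0,\qquad H_i''(0)>0,\qquad rH_i'(r)>0\ \ (r\ne0),\qquad \liminf_{|r|\to\infty}|H_i'(r)|>0 .
\]
Indeed, one can take $\xi=-(\eps\tanh b,\tanh h,\eps\tanh\theta)$ with $\eps$ small. This covers Hooke's law as well as hardening and saturating springs.

\begin{theorem}\label{th:B}
Assume {\rm (B), (H1)} and {\rm (H2)}. There are $p_*,\gamma,C>0$, depending only on $B_{eq},L,m,J,\PP$ and $H$, such that the following holds for $0\le p_0\le p_*$. System \eqref{eq:system} has exactly one steady weak solution $(U_*,q_*)$, and $|q_*|\le Cp_0$. Given any initial datum, set
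\[
T_0=C\,e^{CE_0}\,\dd(q_0)^{-3/2}.
\]
Then every global weak solution with this datum satisfies
\begin{itemize}
\item[(i)] $\dd(q(t))\ge T_0^{-2}$ for all $t\ge0$;
\item[(ii)] $\|U(t)-U_*\|_{L^2(A)}+|q(t)-q_*|+|q'(t)|\le Ce^{-\gamma(t-T_0)}$ for all $t\ge T_0$.
\end{itemize}
If $B_{eq}$ is convex, the exponent $3/2$ can be replaced by $1/2$. Without {\rm (H2)}, the conclusions hold for all data and steady states with $E_0\le R$, where $R>0$ is arbitrary and $p_*$ and $C$ also depend on $R$.
\end{theorem}

The main difference from \cite{BHPS} is that $p_*$ is chosen before the initial datum. Thus, for a fixed positive pressure drop, the steady state attracts the whole phase space. In addition, the rate is uniform, the ellipse is replaced by a generic body, and the condition $L>2$ becomes $L>1$ for the ellipse. In the setting of \cite{BHPS}, uniqueness identifies $(U_*,q_*)$ with the symmetric state $(U_{\rm eq},0)$ of that paper.

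\begin{remark}\label{rem:H}
The hypotheses of \cite{BHPS} give all of (H1) except the condition at contact positions. The proof there uses that $\partial_hH<0$ near the lower wall, and symmetrically near the upper one; see the beginning of \cite[Section 5]{BHPS}. This sign property holds for uncoupled springs and supplies the missing part of (H1). For coupled springs it does not follow from the hypotheses stated there, and some such assumption is needed. Appendix \ref{app:B} gives a positive definite quadratic $H$ for which an ellipse does not return to equilibrium, even when $p_0=0$.
\end{remark}

Like \cite{BHPS,GVH,Hil}, we test the equations with lubrication profiles. From \cite{BHPS} we take the idea of a potential energy of contact corrected by a momentum, and that of adjusting the flux through the gap. The proofs rest on three further observations.

First, finite dissipation excludes collisions at a point of zero curvature, and also collisions at two points, because of the fluid trapped between them. This reduces Theorem \ref{th:A} to a single parabolic gap.

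Second, we subtract from $U$ the steady flow around the \emph{current} position of the body. We prove that the force exerted by this flow, and its derivative with respect to the position, are under control up to contact. If $\Lambda(q)$ is the size of the potential energy of contact, the resulting energy $E$ then grows at a rate $O(p_0^2/\Lambda)$ instead of $O(p_0^2)$.

Third, this gain allows us to use the Lyapunov function $e^{KE}Z$, where $Z\asymp\Lambda$ is a truncation of the corrected potential. Its derivative contains the dissipation multiplied by $-K\Lambda$. This term absorbs all errors due to the rotation of the body, for all energies at once, so leading-order lubrication asymptotics suffice.

We do not study uniqueness of weak solutions; the theorems apply to all of them. We do not know whether (B) can be removed from Theorem \ref{th:B}.

\subsection{Organization of the paper and notations}
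Sections \ref{sec:weak} and \ref{sec:cauchy} contain the weak formulation and the Cauchy theory. Section \ref{sec:prelim} studies the gap between the body and a wall. In Section \ref{sec:dist} we prove Theorem \ref{th:A} and construct the Lyapunov function. Section \ref{sec:conv} completes the proof of Theorem \ref{th:B}. The estimates on steady flows are proved in Appendix \ref{app:A}.

We write $\|\cdot\|$ for the norm of $L^2(A)$, $\np=(-\partial_2,\partial_1)$ and $\varrho=L-|x_2|$. The symbol $\partial_\zeta$ is the derivative with respect to $q$ in the direction $\zeta$. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, never depend on the distance to the walls.

\section{Weak formulation of the fluid-solid system}\label{sec:weak}

\subsection{Function spaces and flux carriers}
For $q\in\Q$, let $\HH(q)$ be the space of fields $u=\np\psi$, with $\psi\in H^1_0(A)$, that equal $V_q\zeta$ on $B(q)$ for some $\zeta\in\PP$. We write $\pi u=\zeta$ and
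\[
\langle u,w\rangle_q=\int_{\Omega(q)}u\cdot w+\mathsf m\,\pi u\cdot\pi w .
\]
Let $\V(q)=\HH(q)\cap H^1_0(A)^2$, which corresponds to $\psi\in H_0^2(A)$ and is dense in $\HH(q)$. Let $\V_0(q)=\{u\in\V(q):\pi u=0\}$. Uniformly in $q$, we have
\begin{equation}\label{eq:basic}
|\pi u|^2\le C\langle u,u\rangle_q\asymp\|u\|^2,\qquad
\|u\|+\|u/\varrho\|+\|u\|_{L^4}+\|u\|_{L^6}\le C\|\nabla u\| .
\end{equation}
The second bound follows from the Poincar\'e, Hardy and Sobolev inequalities in $A$. Whenever $u\in\V(q)$ is given, we write $D=\|\nabla u\|^2$.

A \emph{carrier} is a family $(s_q)_{q\in\Q}$ of divergence-free fields such that $s_q=0$ on $B(q)$ and the map $q\mapsto s_q-v_p$ is continuous into $H^1_0(A)^2$ and $C^1$ into $L^2(A)^2$.

We construct a first carrier $s^0$. Write $v_p=p_0\np\varphi(x_2)$. Choose smooth functions $\varphi_\pm(x_2)$ that agree with $\varphi$ at both $L$ and $-L$, with $\varphi_+'$ supported in $(L-\delta_0/4,L)$ and $\varphi_-'$ supported in $(-L,-L+\delta_0/4)$. By \eqref{eq:diam}, there is a smooth function $\vartheta(h,\theta)\in[0,1]$, $2\pi$-periodic in $\theta$ and with bounded derivatives, that equals $0$ when $B(q)$ is within $\delta_0/3$ of the lower wall and $1$ when it is within $\delta_0/3$ of the upper wall. Let $\chi_0\in C_c^\infty(\R)$ equal $1$ on a large interval, and set
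\begin{equation}\label{eq:s0}
s^0_q=v_p+p_0\np\Big(\chi_0(x_1-b)\big(\vartheta\varphi_-+(1-\vartheta)\varphi_+-\varphi\big)\Big).
\end{equation}
The field $s_q^0-v_p$ is supported in $\{|x_1-b|\le C\}$, and each of its derivatives in $(q,x)$ is $O(p_0)$. When the body is close to a wall, $s_q^0$ vanishes between the body and that wall.

\subsection{Definition of weak solutions}
Given a carrier $s$, define
\begin{align*}
\mathcal L_q(u,w)&=-\int_A\big((u\cdot\nabla)s_q+(s_q\cdot\nabla)u+\partial_{\pi u}s_q\big)\cdot w,\\
\mathcal F_q(w)&=-\int_A\nabla(s_q-v_p):\nabla w-\int_A(s_q\cdot\nabla)s_q\cdot w,\\
\mathcal I(u,w)&=\int_{\Omega(q)}u\cdot\big(\partial_tw+(u\cdot\nabla)w\big)+\mathsf m\,\pi u\cdot(\pi w)' .
\end{align*}
Note that $\int_A\nabla v_p:\nabla w=p_0\int_Aw_1=0$ when $w\in\V(q)$ has bounded support. Multiplying \eqref{eq:system} by $w$ and integrating by parts leads to the following definition.

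\begin{definition}\label{def:weak}
A pair $(U,q)$ is a \emph{weak solution} on $[0,T)$ if $q\in W^{1,\infty}_{loc}([0,T);\Q)$ and $u=U-s_{q}$ has the following properties.
\begin{itemize}
\item[(i)] $u\in L^\infty_{loc}([0,T);L^2)\cap L^2_{loc}([0,T);H^1_0)$, with $u(t)\in\V(q(t))$ and $\pi u=q'$ for a.e.\ $t$.
\item[(ii)] Let $I\subset[0,T)$ be a compact interval and let $w\in L^2(I;H^1_0)\cap H^1(I;L^2)$ satisfy $w(t)\in\V(q(t))$ a.e. Then, in the sense of distributions in the interior of $I$,
\begin{equation}\label{eq:weak}
\frac{d}{dt}\langle u,w\rangle_q+\int_A\nabla u:\nabla w+\nabla H(q)\cdot\pi w=\mathcal I(u,w)+\mathcal L_q(u,w)+\mathcal F_q(w).
\end{equation}
\end{itemize}
\end{definition}

The definition does not depend on the carrier. Indeed, the difference $v$ of two carriers belongs to $\V_0(q)$. Hence $\frac d{dt}\langle v,w\rangle_q=\int_A(\partial_{q'}v\cdot w+v\cdot\partial_tw)$, and the convective terms containing $v$ can be integrated by parts over $A$. This turns one version of \eqref{eq:weak} into the other. For the ellipse we recover the formulation used in \cite{BHPS}. We show next that $U-v_p$ is continuous in time with values in $L^2(A)$, which gives a meaning to the initial condition.

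\section{Cauchy theory for weak solutions}\label{sec:cauchy}

The energy associated with a carrier is $E=\frac12\langle u,u\rangle_q+H(q)$. The next statement is of a standard type; compare \cite{Bravin,CST,DE} and \cite[Theorem 3.1]{BHPS}. We include a proof in our setting.

\begin{theorem}\label{th:cauchy}
Let $p_0\ge0$.
\begin{itemize}
\item[(i)] Every weak solution satisfies $u\in C([0,T);L^2)$. For every carrier, $E$ is locally absolutely continuous and
\begin{equation}\label{eq:energy}
E'+D=\mathcal L_q(u,u)+\mathcal F_q(u).
\end{equation}
\item[(ii)] Every initial datum gives rise to a weak solution on some interval $[0,T)$.
\item[(iii)] If $T<\infty$ and $s=s^0$, then $E$ is bounded, $D\in L^1(0,T)$, and $q(t)$ has a limit $q_T\in\overline\Q$ as $t\to T$. If $q_T\in\Q$, the solution extends beyond $T$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Reduction to a fixed domain.} Fix $\bar q\in\Q$ and $\chi\in C_c^\infty(A)$ equal to $1$ near $B(\bar q)$. Let $q$ range over a small ball $\mathcal N$ centred at $\bar q$. For $\zeta\in\R^3$, let $\Psi_q[\zeta]$ be the stream function of $V_q\zeta$ that vanishes at $(b,h)$, and set
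\begin{equation}\label{eq:lift}
\mathcal R_q\zeta=\np(\chi\Psi_q[\zeta]).
\end{equation}
Let $R_q$ be the rigid motion taking the position $q$ to the position $\bar q$. Then $Y_q={\rm id}+\chi(R_q-{\rm id})$ is a diffeomorphism of $\overline A$. For $z=\np\psi\in\HH(\bar q)$, the field $\np(\psi\circ Y_q)$ equals $V_q\mathsf O_q\pi z$ on $B(q)$, where $\mathsf O_q$ rotates the first two components by $\theta-\bar\theta$. Therefore
\[
\mathcal T_qz=\np(\psi\circ Y_q)+\mathcal R_q(\pi z-\mathsf O_q\pi z)
\]
defines isomorphisms from $\HH\doteq\HH(\bar q)$ onto $\HH(q)$ and from $\V\doteq\V(\bar q)$ onto $\V(q)$, with $\pi\mathcal T_qz=\pi z$. The operator $\partial_\zeta\mathcal T_q$ is bounded from $\V$ to $L^2$. A change of variables shows that the coercive form $\mathsf M_q(z,\tilde z)=\langle\mathcal T_qz,\mathcal T_q\tilde z\rangle_q$ on $\HH$ is smooth in $q$.

While $q(t)\in\mathcal N$, put $z=\mathcal T_q^{-1}u$. Taking $w=\mathcal T_q\tilde z$ in \eqref{eq:weak}, with $\tilde z\in\V$ fixed, gives a system
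\begin{equation}\label{eq:fixed}
(\mathsf M_qz)'=\mathsf G(q,z)\ \text{ in }\V',\qquad q'=\pi z .
\end{equation}
By Ladyzhenskaya's inequality, $\|\mathsf G(q,z)\|_{\V'}\le C(1+\|z\|_\HH)(1+\|z\|_\V)$. Conversely, \eqref{eq:fixed} implies \eqref{eq:weak}, since any test function satisfies $\mathcal T_q^{-1}w\in L^2(\V)\cap H^1(\HH)$ and this function can be mollified in time.

\emph{Proof of} (i). We have $z\in L^2(\V)$ and $(\mathsf M_qz)'\in L^2(\V')$. Extend $z$ and $q$ by reflection at the ends of the time interval, and let $z_\eps$ be the time mollification of $z$. Since $\mathsf M_{q(t)}$ is Lipschitz in $t$, Friedrichs' commutator lemma gives $(\mathsf M_qz_\eps)'\to(\mathsf M_qz)'$ in $L^2(\V')$. Functions that are smooth in time satisfy
\[
\tfrac{d}{dt}\mathsf M_q(z,z)=2\langle(\mathsf M_qz)',z\rangle_{\V',\V}-(\partial_{q'}\mathsf M_q)(z,z).
\]
Applied to $z_\eps-z_{\eps'}$, this shows that $z_\eps$ converges in $C(\HH)$. So $z$ is continuous and satisfies the same identity. By Reynolds' transport formula,
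\[
\tfrac12(\partial_{q'}\mathsf M_q)(z,z)=\int_{\Omega(q)}u\cdot\big((\partial_{q'}\mathcal T_q)z+(u\cdot\nabla)u\big).
\]
This cancels the contribution of $\mathcal I$ to $\langle\mathsf G(q,z),z\rangle$, and \eqref{eq:energy} follows.

\emph{Proof of} (ii). Take $\bar q=q_0$ and $s=s^0$. Then
\begin{equation}\label{eq:rough}
|\mathcal L_q(u,u)|+|\mathcal F_q(u)|\le C(p_0)(1+\|u\|^2)\qquad\text{for all }q\in\Q .
\end{equation}
The Galerkin approximations $(q_n,z_n)$ of \eqref{eq:fixed} satisfy \eqref{eq:energy}. So they exist, with $q_n\in\mathcal N$, on a common time interval, and $z_n$ is bounded in $L^\infty(\HH)\cap L^2(\V)$. For each basis vector $\tilde z$, the functions $\mathsf M_{q_n}(z_n,\tilde z)$ are equicontinuous. Along a subsequence, therefore, $q_n\to q$ uniformly and $z_n(t)\rightharpoonup z(t)$ in $\HH$ for every $t$. Together with the bound in $L^2(\V)$, this gives $z_n\to z$ in $L^2(L^2_{loc})$, which suffices to pass to the limit.

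\emph{Proof of} (iii). The bounds follow from \eqref{eq:energy}, \eqref{eq:rough} and Gr\"onwall's lemma. In particular $q'$ is bounded. If $q_T\in\Q$, the proof of (i) with $\bar q=q_T$ shows that $u$ is continuous up to $T$, and we restart from there by (ii).
\end{proof}

\section{Distance estimate -- Preliminary results}\label{sec:prelim}

By symmetry we only discuss the lower wall. In this section and in Appendix \ref{app:A} we use the coordinates $x=x_1$, $y=x_2+L$.

\subsection{Trace inequalities and possible first contacts}
Let $u=\np\psi\in\V(q)$. On $B(q)$, the function $\psi$ coincides with a polynomial
\begin{equation}\label{eq:Psi}
\Psi(x,y)=g(x)-\mu y+\tfrac\omega2y^2,\qquad g''=\omega .
\end{equation}
Here $\omega$ is the angular velocity, and $g'(x)$ is the vertical velocity of the points of the body with abscissa $x$. Since $g$ is quadratic,
\begin{equation}\label{eq:trap}
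g(a_2)-g(a_1)=\tfrac12(a_2-a_1)\big(g'(a_1)+g'(a_2)\big)\qquad\text{for all }a_1,a_2 .
\end{equation}
The following lemma is a variant of the inequalities in \cite{Star} and \cite[Section 4.3]{BHPS}.

\begin{lemma}\label{lem:trace}
Suppose that $\partial B(q)$ contains the graph of a function $\eta$ over $[a-\ell_0,a+\ell_0]$, with $\ell_0\le1$, and that $d\doteq\eta(a)\le\ell_0^3$. Then, with $C$ depending on a bound for $\|\eta\|_{C^3}$,
\begin{equation}\label{eq:trace}
|g(a)|\le Cd^{5/4}\sqrt D,\qquad |g'(a)|\le Cd^{3/4}\sqrt D,\qquad|\pi u|\le Cd^{1/4}\sqrt D .
\end{equation}
If moreover $\eta''(a)=0$, then $|g'(a)|\le Cd\sqrt D$.
\end{lemma}

\begin{proof}
Let $f=\Psi-\psi$. For a.e.\ $x$ we have $f=f_y=0$ at $y=\eta(x)$, while $f=g$ and $f_y=-\mu$ at $y=0$. Hence
\[
g(x)=\int_0^{\eta(x)}yf_{yy}\,dy,\qquad \mu=\int_0^{\eta(x)}f_{yy}\,dy .
\]
Also $f_{yy}=\omega-\psi_{yy}$ and $\omega^2\le CD$. So if $\eta\le Cd$ on $[a-\ell,a+\ell]$, then $\int_{a-\ell}^{a+\ell}g^2\le Cd^3D$ and $\ell\mu^2\le CdD$. By equivalence of norms on quadratic polynomials,
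\[
|g(a)|+\ell|g'(a)|+\ell^2|\omega|+d|\mu|\le Cd^{3/2}\ell^{-1/2}\sqrt D .
\]
Since $\eta>0$, we have $\eta(a+\tau)\le\eta(a+\tau)+\eta(a-\tau)\le2d+\eta''(a)\tau^2+C|\tau|^3$. We may thus take $\ell=d^{1/2}$ in general, and $\ell=d^{1/3}$ when $\eta''(a)=0$.
\end{proof}

\begin{proposition}\label{prop:first}
In the situation of Theorem \ref{th:cauchy}{\rm (iii)}, suppose that $q_T\in\partial\Q$. Then $B(q_T)$ has exactly one contact point, and the curvature at that point is nonzero.
\end{proposition}

\begin{proof}
Let $(a_1(t),y_1(t))$ be a material point of the boundary of the body with $y_1(T)=0$. Its tangent is horizontal at time $T$. So Lemma \ref{lem:trace} applies at this point for $t$ near $T$, with uniform constants, and $y_1'=g'(a_1)$. If the curvature vanishes there, then $|y_1'|\le Cy_1\sqrt D$. Since $\sqrt D$ is integrable, this contradicts $y_1(T)=0$.

Suppose that $(a_2(t),y_2(t))$ is a second such point. Then $|a_2-a_1|\ge c$ near $T$, and \eqref{eq:trap} and \eqref{eq:trace} give
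\[
|(y_1+y_2)'|\le C\big(|g(a_1)|+|g(a_2)|\big)\le C(y_1+y_2)^{5/4}\sqrt D .
\]
This leads to the same contradiction.
\end{proof}

\subsection{Description of the gap}\label{sec:gap}
Fix $\bar q\in\partial\Q$ with $k$ contact points, all of nonzero curvature. We assume that either $k=1$, or $k=2$ and $\PP=\PP_2$. After a translation, $\bar b=0$. Let $\mathcal N$ be a sufficiently small ball centred at $\bar q$, and let $q\in\mathcal N\cap\Q$.

Near the $i$-th contact point, $\partial B(q)$ is a uniformly convex graph. Its lowest point $(a_i(q),d_i(q))$ is smooth in $q\in\mathcal N$, and $\dd=\min_id_i$. The rest of the body stays above a fixed positive height. Interpolating between the graphs and that height, we obtain $\ell>0$ and a smooth function $\eta(q,x)$ with bounded derivatives such that:
\begin{itemize}
\item $B(q)\subset\{y\ge\eta\}$, and $\eta\ge c$ outside the disjoint intervals $I_i=[a_i-\ell,a_i+\ell]$;
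\item over $I_i$ the graph of $\eta$ lies in $\partial B(q)$ and, with $\tau=x-a_i$ and a smooth $\kappa_i(q)\ge c$,
\[
\eta=d_i+\kappa_i\tau^2+O(|\tau|^3)\asymp d_i+\tau^2 .
\]
\end{itemize}
In particular,
\begin{equation}\label{eq:eta}
|\eta_x|\le C\sqrt\eta,\qquad\int_{I_i}\eta^{-r}\,dx\asymp d_i^{1/2-r}\quad\text{for }r>1/2 .
\end{equation}
The gaps are $\G_i=\{x\in I_i,\ 0<y<\eta\}$, and $\G=\bigcup_i\G_i$. Set $\sigma=\sum_id_i$ and
\begin{equation}\label{eq:Lambda}
\Lambda=\dd^{-1/2}\quad\text{if }k=1,\qquad \Lambda=\dd^{-1/2}+\sigma^{-3/2}\quad\text{if }k=2 .
\end{equation}

For $u\in\V(q)$, write $\zeta=\pi u$, $j_i=g(a_i)$ and $\nu_i=g'(a_i)=\partial_\zeta d_i$. Then
\begin{equation}\label{eq:trace2}
|j_i|\le Cd_i^{5/4}\sqrt D,\qquad|\nu_i|\le Cd_i^{3/4}\sqrt D,\qquad|\zeta|\le C\sqrt{D/\Lambda}.
\end{equation}
For $k=1$ this is \eqref{eq:trace}. For $k=2$ we also use that $\nu_i=\zeta_2+a_i\zeta_3$ with $a_1\neq a_2$. It follows that $(d_1,d_2)$ are coordinates on $\mathcal N$ and that $|\zeta|\le C(|\nu_1|+|\nu_2|)\le C\sigma^{3/4}\sqrt D$.

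\subsection{Construction of test functions}
By \eqref{eq:diam} we can fix a smooth function $\chi$ on $\overline A$, with bounded support and vanishing near the upper wall, that equals $1$ near $B(q)\cup\overline\G$ for all $q\in\mathcal N\cap\Q$. Let
\[
\tilde\Psi=\tilde g(x)-\tilde\mu y+\tfrac{\tilde\omega}2y^2
\]
be a stream function of a rigid field $V_q\tilde\zeta$, $\tilde\zeta\in\PP$, with coefficients $O(1)$. We use the cubic lubrication profiles $N_0(r)=(1-r)_+^2(1+2r)$ and $N_1(r)=r(1-r)_+^2$, as in \cite{BHPS,GVH,Hil}, and set
\begin{equation}\label{eq:test}
\tilde f=\tilde g\,N_0(y/\eta)-\tilde\mu\,\eta\,N_1(y/\eta),\qquad\phi=\chi\,(\tilde\Psi-\tilde f),\qquad w=\np\phi .
\end{equation}

\begin{lemma}\label{lem:lub}
We have $w\in\V(q)$ and $\pi w=\tilde\zeta$. Moreover $|\nabla w|\le C$ outside $\G$, and
\[
\|\phi\|+\|\varrho^2\nabla w\|_{L^\infty}\le C,\qquad\|w\|\le C\dd^{-1/4}.
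\]
For every $u\in\V(q)$,
\begin{equation}\label{eq:lub}
\Big|\int_A\nabla u:\nabla w-\sum_i\mathcal B_i\Big|\le C\sqrt D+C\int_\G\frac{|\nabla u|}\eta\le C\dd^{-1/4}\sqrt D,
\end{equation}
where
\[
\mathcal B_i=\int_{I_i}\Big(\frac{12}{\eta^3}\Big(g-\frac{\mu\eta}2\Big)\Big(\tilde g-\frac{\tilde\mu\eta}2\Big)+\frac{\mu\tilde\mu}\eta\Big)\,dx .
\]
\end{lemma}

\begin{proof}
The function $\phi$ is $C^{1,1}$, vanishes together with its gradient on $\partial A$, and equals $\tilde\Psi$ on $B(q)$. The function $\tilde f$ vanishes for $y\ge\eta$. By \eqref{eq:eta}, on the support of $\chi$ we have
\[
|\tilde f|\le C,\qquad|\nabla\tilde f|+|\tilde f_{xx}|\le C/\eta,\qquad|\nabla^2\tilde f|\le C/\eta^2 .
\]
Since $\|1/\eta\|_{L^2(\G)}\le C\dd^{-1/4}$, the bounds on $\phi$ and $w$ follow, as does the second inequality in \eqref{eq:lub}.

For functions in $H_0^2(A)$ we have $\int\psi_{xy}\phi_{xy}=\int\psi_{yy}\phi_{xx}$. Hence
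\[
\int_A\nabla u:\nabla w=\int_A\psi_{yy}\phi_{yy}+\int_A(2\psi_{yy}+\psi_{xx})\phi_{xx}.
\]
The last integral, and the part of the previous one outside $\G$, are bounded by the middle expression in \eqref{eq:lub}. In $\G$, with $f=\Psi-\psi$,
\[
\psi_{yy}\phi_{yy}=f_{yy}\tilde f_{yy}+\tilde\omega\psi_{yy}-\omega\tilde f_{yy}.
\]
The last two terms contribute $O(\sqrt D)$, because $\int_0^\eta\tilde f_{yy}\,dy=\tilde\mu$. Finally, $\tilde f$ is cubic in $y$, so two integrations by parts give
\[
\int_0^\eta f_{yy}\tilde f_{yy}\,dy=\mu\tilde f_{yy}(x,0)+g\tilde f_{yyy}
=\frac{12g\tilde g}{\eta^3}-\frac{6(g\tilde\mu+\mu\tilde g)}{\eta^2}+\frac{4\mu\tilde\mu}\eta .
\]
This is the integrand of $\mathcal B_i$.
\end{proof}

\begin{lemma}\label{lem:expansion}
Let $\tilde j_i=\tilde g(a_i)$, $\tilde\nu_i=\tilde g'(a_i)$ and
\[
\alpha_i=12\int_\R\frac{dr}{(1+\kappa_ir^2)^3},\qquad\beta_i=12\int_\R\frac{r^2\,dr}{(1+\kappa_ir^2)^3}.
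\]
Then
\[
\big|\mathcal B_i-\alpha_id_i^{-5/2}\tilde j_ij_i-\beta_id_i^{-3/2}\tilde\nu_i\nu_i\big|
\le C\big(d_i^{-1/4}+|\tilde j_i|d_i^{-3/4}\big)\sqrt D+C|\tilde j_i|d_i^{-3/2}|\zeta| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:trace2}, on $I_i$ we have $|g|+|\mu|\eta\le Cd_i^{1/4}\eta\sqrt D$. Also $|\tilde g|+|\tilde\mu|\eta\le|\tilde j_i|+C\sqrt\eta$. Replacing $\eta$ by $\bar\eta=d_i+\kappa_i\tau^2$ changes each power of $\eta$ by a relative error $O(\sqrt\eta)$. It therefore changes $\mathcal B_i$ by at most
\[
Cd_i^{1/4}\sqrt D\int_{I_i}\big(|\tilde j_i|\eta^{-3/2}+\eta^{-1}\big)\le C\big(|\tilde j_i|d_i^{-3/4}+d_i^{-1/4}\big)\sqrt D .
\]
Since $\bar\eta$ is even in $\tau$, odd and even parts now decouple. The odd parts give
\[
12\tilde\nu_i\nu_i\int_{I_i}\tau^2\bar\eta^{-3}=\beta_id_i^{-3/2}\tilde\nu_i\nu_i+O(|\nu_i|).
\]
The even parts of the two factors are $j_i+O(|\zeta|\bar\eta)$ and $\tilde j_i+O(\bar\eta)$. Together with $\mu\tilde\mu/\bar\eta$, they give
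\[
\alpha_id_i^{-5/2}\tilde j_ij_i+O\big((|j_i|+|\tilde j_i||\zeta|)d_i^{-3/2}+|\zeta|d_i^{-1/2}\big).
\]
We conclude by \eqref{eq:trace2}.
\end{proof}

\section{Distance estimate -- A Lyapunov function up to the walls}\label{sec:dist}

\subsection{A potential energy of contact}
We keep the setting of Section \ref{sec:gap}. When $k=2$, the potential contains a term in $\sigma^{-3/2}$, which accounts for the fluid enclosed between the two gaps.

\begin{proposition}\label{prop:P}
Let $\xi:\mathcal N\to\PP$ be bounded in $C^1$, and suppose that $n_i\doteq\partial_\xi d_i\ge c$ for each $i$. On $\mathcal N\cap\Q$ there are $C^1$ functions $P$ and $\lambda$, and fields $w_q=\np\phi_q\in\V(q)$, with the following properties. The fields are locally Lipschitz jointly in $q$ and the space variable, they are supported in $\{|x_1-b|\le C\}$, and
\begin{itemize}
\item[(a)] $P\asymp\Lambda$, $\lambda\asymp1$ and $\pi w_q=\lambda\xi$;
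\item[(b)] $\|\phi_q\|+\|\varrho^2\nabla w_q\|_{L^\infty}\le C$, $\ \|w_q\|\le C\sqrt\Lambda$, and $\|\partial_q\phi_q\|+|\partial_q(\lambda\xi)|\le C\Lambda$;
\item[(c)] for all $u\in\V(q)$, with $\zeta=\pi u$,
\[
\Big|\int_A\nabla u:\nabla w_q+\partial_\zeta P\Big|\le C\sqrt{\Lambda D},\qquad|\partial_\zeta P|\le C\Lambda^{3/2}\sqrt D .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We use \eqref{eq:test} with $\tilde\zeta=\lambda\xi$, so that $\tilde\nu_i=\lambda n_i$. It remains to choose $\lambda$ and the additive constant in $\tilde\Psi$.

If $k=1$, take $\lambda=1$, $\tilde j_1=0$ and $P=2\beta_1n_1d_1^{-1/2}$. Then
\[
\partial_\zeta P=-\beta_1n_1d_1^{-3/2}\nu_1+O(\Lambda|\zeta|),
\]
and (c) follows from Lemmas \ref{lem:lub} and \ref{lem:expansion} and from \eqref{eq:trace2}.

If $k=2$, put $l=a_2-a_1$, $n=n_1+n_2$ and $t_i=d_i/\sigma$. Choose
\[
\lambda=\frac{t_1^{5/2}}{\alpha_1}+\frac{t_2^{5/2}}{\alpha_2},\qquad
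\tilde j_i=(-1)^i\frac{l\,n}{2\alpha_i}\,t_i^{5/2},\qquad
P=\frac{l^2n}6\sigma^{-3/2}+2\lambda\sum_i\beta_in_id_i^{-1/2}.
\]
The two values $\tilde j_i$ are compatible with \eqref{eq:trap}, since $\tilde j_2-\tilde j_1=l\lambda n/2$. As $|\tilde j_i|\le Ct_i^{5/2}$, the errors in Lemma \ref{lem:expansion} are $O(\sqrt{\Lambda D}+\Lambda|\zeta|)=O(\sqrt{\Lambda D})$. By \eqref{eq:trap} we also have $j_2-j_1=l(\nu_1+\nu_2)/2$. Therefore
\[
\int_A\nabla u:\nabla w_q=\Gamma+O(\sqrt{\Lambda D}),\qquad
\Gamma\doteq\frac{l^2n}4\sigma^{-5/2}(\nu_1+\nu_2)+\lambda\sum_i\beta_in_id_i^{-3/2}\nu_i .
\]
On the other hand,
\[
\partial_\zeta P=-\Gamma+O(\Lambda|\zeta|)+O\big(\dd^{-1/2}|\partial_\zeta t_1|\big).
\]
Suppose for instance that $d_1\le d_2$. Then $|\partial_\zeta t_1|=\sigma^{-2}|d_2\nu_1-d_1\nu_2|\le Cd_1^{3/4}\sigma^{-1}\sqrt D$, so the last error is $O(\sigma^{-3/4}\sqrt D)$. Since $|\Gamma|\le C(\sigma^{-7/4}+\dd^{-3/4})\sqrt D\le C\Lambda^{3/2}\sqrt D$, we obtain (c).

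In both cases (a) is clear. The $q$-derivatives of $\lambda$ and of the coefficients of $\tilde\Psi$ are $O(1)$ if $k=1$ and $O(1/\sigma)$ if $k=2$, hence $O(\Lambda)$. Differentiating $\eta$ in \eqref{eq:test} produces a term $O(1/\eta)$ on $\{y<\eta\}$, whose $L^2$ norm is $O(\dd^{-1/4})$. Together with Lemma \ref{lem:lub}, this proves (b).
\end{proof}

\begin{lemma}\label{lem:PM}
Let $(U,q)$ be a weak solution, and consider a time interval on which $q(t)$ stays in a set where the conclusions of Proposition \ref{prop:P} hold. For any carrier, $M=\langle u,w_q\rangle_q$ is locally absolutely continuous and
\begin{gather}
|M|\le C\min\big(\sqrt D,\sqrt\Lambda\,\|u\|\big),\label{eq:M}\\
(P-M)'=\lambda\nabla H\cdot\xi-\mathcal L_q(u,w_q)-\mathcal F_q(w_q)+O\big(\sqrt{\Lambda D}+\Lambda D\big).\label{eq:PM}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:M} follows from (b) and the identity $\int_Au\cdot w_q=-\int_A\Delta\psi\,\phi_q$. The field $w=w_{q(t)}$ is an admissible test function. By \eqref{eq:weak} and (c), it suffices to show that $|\mathcal I(u,w)|\le C\Lambda D$. We have
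\[
\Big|\int_Au\cdot\partial_tw\Big|=\Big|\int_A\Delta\psi\,\partial_t\phi\Big|\le C\Lambda|q'|\sqrt D,\qquad
\int_A|u|^2|\nabla w|\le C\|u/\varrho\|^2\le CD .
\]
The remaining terms, $\int_{B(q)}u\cdot\partial_tw$ and $\mathsf mq'\cdot(\pi w)'$, are $O(\Lambda|q'|^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
Consider a weak solution on $[0,T)$ with $T<\infty$, and use the carrier $s^0$. In this proof the constants may depend on $p_0$ and on the solution. Suppose that $q_T\in\partial\Q$, say with contact on the lower wall. By Proposition \ref{prop:first}, we can apply Proposition \ref{prop:P} with $\bar q=q_T$, $k=1$ and $\xi=(0,1,0)$.

Since $\|u\|$ is bounded, \eqref{eq:M} shows that $Z=P-M+C_0\asymp\Lambda$ near $T$ for a large constant $C_0$. By \eqref{eq:s0},
\[
|\mathcal L_q(u,w_q)|+|\mathcal F_q(w_q)|\le C(1+\sqrt D)\|w_q\|\le C(1+\sqrt D)\sqrt\Lambda .
\]
So \eqref{eq:PM} gives $Z'\le C(1+D)Z$. As $D\in L^1(0,T)$, the function $\Lambda=\dd^{-1/2}$ stays bounded, which is a contradiction.

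Thus $q_T\in\Q$, and the solution extends beyond $T$ by Theorem \ref{th:cauchy}. Every maximal weak solution is therefore global, and local solutions exist by the same theorem. \qed

\subsection{The steady flow as a carrier}
From now on we assume (B). Let $\mathcal C$ be the set of positions with two contact points. By Section \ref{sec:gap}, it is finite modulo $2\pi$ in $\theta$, and $\sigma\asymp\operatorname{dist}(q,\mathcal C)$ near each of its points. We define on all of $\Q$
\[
\Lambda(q)=\dd(q)^{-1/2}+\operatorname{dist}(q,\mathcal C)^{-3/2}.
\]
The second term is omitted if $\mathcal C$ is empty, as it is for a convex body. Near any point of $\partial\Q$, this function is comparable to \eqref{eq:Lambda}. The set $\overline\Q$ is compact modulo $\theta\mapsto\theta+2\pi$ and, for $\PP_3$, $b\mapsto b+1$. Hence
\begin{equation}\label{eq:global}
c\le\Lambda\le C\dd^{-3/2},\qquad|\pi u|\le C\sqrt{D/\Lambda}\qquad\text{for all }q\in\Q,\ u\in\V(q).
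\end{equation}

The next proposition, proved in Appendix \ref{app:A}, concerns the steady flow $U_q$ past the body held at the position $q$, and the generalized force $F(q)$ that this flow exerts.

\begin{proposition}\label{prop:steady}
There is $p_1\in(0,1]$ such that, for $|p_0|\le p_1$, there are a carrier $s_q=U_q$ and a map $F:\Q\to\PP$, smooth in $(q,p_0)$, with
\[
\mathcal F_q(w)=F(q)\cdot\pi w\qquad\text{for all }w\in\V(q).
\]
For all $q\in\Q$ and $u\in\V(q)$,
\begin{equation}\label{eq:steady}
\|\nabla(U_q-v_p)\|+|F(q)|\le C|p_0|,\qquad\|\partial_{\pi u}U_q\|\le C|p_0|\sqrt D .
\end{equation}
\end{proposition}

In the rest of this section and in Section \ref{sec:conv}, the quantities $u$, $E$ and $D$ refer to this carrier. By \eqref{eq:basic} and \eqref{eq:steady}, we have $|\mathcal L_q(u,u)|\le Cp_0D$. By \eqref{eq:global}, we have $|F\cdot q'|\le Cp_0\sqrt{D/\Lambda}$. After decreasing $p_1$, identity \eqref{eq:energy} gives
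\begin{equation}\label{eq:key}
E'+\tfrac12D\le\frac{Cp_0^2}{\Lambda}.
\end{equation}

\subsection{The Lyapunov function}
Call a field $\xi\in C^1(\PP;\PP)$ \emph{admissible} if it is bounded, its gradient is bounded, and the inward normal component of $V_q\xi(q)$ at contact points has a positive lower bound over $q\in\partial\Q$. One example is $\xi^0=(0,1-2\vartheta,0)$.

For an admissible field, the conclusions of Proposition \ref{prop:P} hold on all of $\Q$. To see this, cover $\overline\Q$ by the periodic translates of finitely many small balls, each centred on $\partial\Q$ or compactly contained in $\Q$. On balls of the first kind we have $n_i\ge c$ if the radius is small, because $\xi$ is Lipschitz, and so Proposition \ref{prop:P} applies with uniform constants. On the other balls take $P=\lambda=1$ and $w_q=\mathcal R_q\xi(q)$, with $\mathcal R_q$ from \eqref{eq:lift}. Combine these choices by a periodic partition of unity. Its derivatives add $O(\Lambda|\zeta|)=O(\sqrt{\Lambda D})$ to $\partial_\zeta P$, so (a)--(c) are preserved.

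At high energy the momentum $M$ may exceed $P$. We therefore truncate it and set
\[
Z=\max\big(\tfrac12P,\ \min(P-M,\tfrac32P)\big).
\]
Then $Z$ is locally absolutely continuous, and $Z\asymp\Lambda$ with constants that do not depend on the solution or on $p_0$.

\begin{lemma}\label{lem:lyap}
Let $\xi$ be admissible, let $c_0,C_0>0$, and fix a sign $\pm$. There are $c_1,K_0>0$, and for each $K\ge K_0$ a number $p(K)>0$, with the following property. If $p_0\le p(K)$ and a weak solution satisfies
\begin{equation}\label{eq:descent}
\pm\nabla H(q)\cdot\xi(q)\le-c_0+C_0D
\end{equation}
a.e.\ on a time interval, then $\pm(e^{\pm KE}Z)'\le-c_1e^{\pm KE}$ a.e.\ on that interval.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Z}
\pm Z'\le-2c_1+C(p_0+\Lambda D)\qquad\text{a.e.}
\end{equation}
Where $|M|<P/2$, we have $Z'=(P-M)'$. Here $|\mathcal F_q(w_q)|\le Cp_0$. Integrating by parts, and using (b), Hardy's inequality and \eqref{eq:steady}, we get
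\[
|\mathcal L_q(u,w_q)|\le2\int_A|u||U_q||\nabla w_q|+\|\partial_{q'}U_q\|\,\|w_q\|\le Cp_0\sqrt{\Lambda D}.
\]
So \eqref{eq:Z} follows from \eqref{eq:PM}, \eqref{eq:descent} and Young's inequality.

Where $|M|\ge P/2$, estimate \eqref{eq:M} gives $\Lambda\le C\sqrt D$, and in particular $\Lambda D\ge c$. Almost everywhere on this set, (c) yields
\[
|Z'|\le\tfrac32|P'|\le C\Lambda^{3/2}\sqrt D\le C\Lambda^{1/2}D\le C\Lambda D .
\]
So \eqref{eq:Z} holds there too, with a larger $C$.

Since $Z\asymp\Lambda$, estimate \eqref{eq:key} gives $ZE'\le Cp_0^2-c\Lambda D$. Hence
\[
\pm(e^{\pm KE}Z)'=e^{\pm KE}(\pm Z'+KZE')\le e^{\pm KE}\big(-2c_1+Cp_0+CKp_0^2+(C-cK)\Lambda D\big).
\]
Take $K_0=C/c$, and then $p(K)$ so small that $Cp_0+CKp_0^2\le c_1$.
\end{proof}

\begin{theorem}\label{th:absorb}
Assume {\rm (B), (H1), (H2)}, and let $\eps\in(0,1)$. There are $p_\eps,C_\eps>0$ such that, for $p_0\le p_\eps$ and every global weak solution, the time $t_\eps=\inf\{t\ge0:E(t)\le\eps\}$ satisfies
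\begin{equation}\label{eq:absorb}
t_\eps+\sup_{0\le t\le t_\eps}\Lambda(q(t))\le C_\eps e^{C_\eps E(0)}\Lambda(q_0).
\end{equation}
Without {\rm (H2)}, the same holds for solutions with $E(0)\le R$, with $p_\eps$ and $C_\eps$ also depending on $R$.
\end{theorem}

\begin{proof}
The conditions that $\xi$ be separating at $q$ and that $\nabla H(q)\cdot\xi$ have a given strict sign are open in $q\in\overline\Q$ and convex in $\xi$. So on compact sets we can patch such vectors together by partitions of unity. We use $\xi^0$ wherever no sign is required.

Assume (H2). With (H1), it provides an admissible field $\xi$ such that $\nabla H\cdot\xi\le-c$ on $\overline\Q\cap\{H\ge\eps/2\}$. If $H<\eps/2$ and $E\ge\eps$, then $\nabla H\cdot\xi$ is bounded and $D\ge c\eps$. Thus \eqref{eq:descent} holds with the sign $+$ whenever $E\ge\eps$. By Lemma \ref{lem:lyap} and $E\ge0$,
\[
Z(t)+c_1t\le e^{KE(0)}Z(0)\qquad\text{for }0\le t\le t_\eps ,
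\]
which is \eqref{eq:absorb}.

Now drop (H2), and let $E(0)\le R$. We first bound $E$. Let $\mathcal K$ be the closed set of those $q\in\overline\Q$ at which no separating vector satisfies $\nabla H\cdot\xi>0$. A point of $\mathcal K$ is either $0$, a point of $\mathcal C$, or a critical point of the restriction of $H$ to the smooth hypersurface $\partial\Q\setminus\mathcal C$. By Sard's theorem and the properness of $H$, the set $H(\mathcal K)$ is closed and has measure zero. Choose $E_1>R+1$ and $\delta>0$ such that $[E_1-\delta,E_1+\delta]$ does not meet it. There are then admissible fields $\xi_\pm$ with
\[
\nabla H\cdot\xi_+\le-c\ \text{ on }\overline\Q\cap\{\eps/2\le H\le E_1+\delta\},\qquad
\nabla H\cdot\xi_-\ge c\ \text{ on }\overline\Q\cap\{|H-E_1|\le\delta\}.
\]
Let $Z_\pm$ be the corresponding functions.

Suppose that $E$ reaches $E_1+\delta$. Then on some interval it goes from $E_1$ to $E_1+\delta$ while staying between these values. On that interval $\xi_+$ satisfies \eqref{eq:descent} with the sign $+$, as above. The field $\xi_-$ satisfies it with the sign $-$, since $D\ge c\delta$ when $H<E_1-\delta$. For $K$ large and $p_0$ small, Lemma \ref{lem:lyap} shows that $e^{KE}Z_+$ decreases and $e^{-KE}Z_-$ increases. So $e^{2KE}Z_+/Z_-$ decreases. As $Z_+\asymp Z_-$, we get $e^{2K\delta}\le C$ with $C$ independent of $K$, which is false for $K$ large.

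Hence $E<E_1+\delta$ at all times, provided $p_0$ is small. The first part of the proof now applies with $\xi=\xi_+$.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

Let $\mathsf K=\nabla^2H(0)$. The force $F$ is smooth in $(q,p_0)$ and vanishes for $p_0=0$. By the implicit function theorem, for small $p_0$ there is $q_*=O(p_0)$ with $\nabla H(q_*)=F(q_*)$. Setting $U_*=U_{q_*}$, we see from \eqref{eq:weak} that $(U_*,q_*)$ is a steady weak solution.

\subsection{Local stability}
As in \cite{BHPS}, we use Haraux's device \cite{Haraux} of adding a small cross term to the energy.

\begin{proposition}\label{prop:local}
Assume {\rm (B)} and {\rm (H1)}. There are $\eps\in(0,1)$ and $p_2,\gamma,c,C>0$ such that, if $p_0\le p_2$ and a global weak solution has $E(t_0)\le\eps$, then for all $t\ge t_0$
\[
\dd(q(t))\ge c,\qquad\|U(t)-U_*\|+|q(t)-q_*|+|q'(t)|\le Ce^{-\gamma(t-t_0)}.
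\]
\end{proposition}

\begin{proof}
Let $r=q-q_*$. For $q$ near $0$,
\[
\nabla H(q)-F(q)=\mathsf Kr+O\big((p_0+|r|)|r|\big).
\]
So \eqref{eq:energy} gives
\[
\frac d{dt}\Big(\tfrac12\langle u,u\rangle_q+\tfrac12\mathsf Kr\cdot r\Big)\le-\tfrac12D+C(p_0+|r|)|r|\sqrt D .
\]
Let $w=\mathcal R_qr$, with $\bar q=0$ in \eqref{eq:lift}. Then $\pi w=r$, $\|w\|_{W^{1,\infty}}\le C|r|$ and $\|\partial_tw\|\le C|q'|$. By \eqref{eq:weak},
\[
\frac d{dt}\langle u,w\rangle_q\le-\mathsf Kr\cdot r+C(p_0+|r|)|r|^2+C|r|\sqrt D+CD .
\]
Set $\mathcal E=\frac12\langle u,u\rangle_q+\frac12\mathsf Kr\cdot r+\alpha\langle u,w\rangle_q$. We fix first $\alpha>0$ and then $r_0>0$ small enough. As long as $p_0\le r_0$ and $|r|\le r_0$, we then have $\dd(q)\ge c$ and
\[
\mathcal E\asymp\|u\|^2+|r|^2,\qquad\mathcal E'\le-c(D+|r|^2)\le-2\gamma\mathcal E .
\]

By (H1), $H$ is proper and has no minimum point in $\overline\Q$ other than $0$. So $E(t_0)\le\eps$ makes $\|u(t_0)\|+|r(t_0)|$ as small as we wish when $\eps$ and $p_2$ are small. By continuity, $|r|<r_0$ for all $t\ge t_0$, and $\mathcal E$ decays exponentially. Finally, $|q'|\le C\|u\|$ and $\|U-U_*\|\le\|u\|+\|U_q-U_{q_*}\|\le\|u\|+C|r|$.
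\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
Take $\eps$ and $p_2$ from Proposition \ref{prop:local}, and $p_\eps$ from Theorem \ref{th:absorb}. Set $p_*=\min(p_1,p_2,p_\eps)$. By \eqref{eq:steady}, $E(0)\le C(1+E_0)$. By \eqref{eq:global}, $\Lambda(q_0)\le C\dd(q_0)^{-3/2}$, and $\Lambda=\dd^{-1/2}$ for a convex body. So the right-hand side of \eqref{eq:absorb} is at most $T_0$ if the constant in $T_0$ is large enough.

This gives $t_\eps\le T_0$ and proves (i) on $[0,t_\eps]$. Proposition \ref{prop:local} with $t_0=t_\eps$ gives (i) for later times, as well as (ii). Applying (ii) to a steady weak solution shows that it equals $(U_*,q_*)$. Without (H2), we use the second part of Theorem \ref{th:absorb} in the same way. \qed

\appendix

\section{Steady flows near contact}\label{app:A}

We prove Proposition \ref{prop:steady}. The sign of $p_0$ plays no role, and we write $p_0$ for $|p_0|$ in the estimates.

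\subsection{Construction}
We look for $U_q=s_q^0+v_q$, where $v_q\in\V_0(q)$ solves
\begin{equation}\label{eq:NS}
\int_A\nabla(U_q-v_p):\nabla w+\int_A(U_q\cdot\nabla)U_q\cdot w=0\qquad\text{for all }w\in\V_0(q).
\end{equation}
The constants in \eqref{eq:basic} do not depend on $q$. So for $p_0\le p_1$, the contraction principle gives a unique solution in a fixed small ball of $\V_0(q)$. It satisfies $\|\nabla v_q\|\le Cp_0$, and the linearized operator at $U_q$ is coercive, uniformly in $q$.

After transport by $\mathcal T_q$, equation \eqref{eq:NS} depends smoothly on $(q,p_0)$. By the implicit function theorem, so does $\mathcal T_q^{-1}v_q\in\V_0(\bar q)$. Hence $(U_q)$ is a carrier. The associated functional $\mathcal F_q$ vanishes on $\V_0(q)$, so it has the form $F(q)\cdot\pi w$, and $F(q)\cdot\zeta=\mathcal F_q(\mathcal R_q\zeta)$ is smooth.

All these objects vanish for $p_0=0$. So \eqref{eq:steady} holds locally uniformly in $\Q$. By periodicity and compactness, it remains to prove \eqref{eq:steady} in the setting of Section \ref{sec:gap}. There $s_q^0=0$ in $\G$. Let $\psi_q$ be the stream function of $U_q$ that vanishes on the lower wall. It equals a constant $j$ on $B(q)$. We write $\|\cdot\|_\G$ for the norm of $L^2(\G)$.

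\subsection{A weighted estimate and the bound on the force}
Let $w$ be as in \eqref{eq:test}. Then
\[
F\cdot\pi w=-\int_A\nabla v_q:\nabla w-\int_A\nabla s_q^0:\nabla w+\int_A(U_q\cdot\nabla)w\cdot U_q .
\]
The second integral is $O(p_0)$, because $\nabla w$ is bounded outside $\G$. The third is $O(p_0^2)$ by Hardy's inequality. Lemma \ref{lem:lub} with $u=v_q$, for which $g=j$ and $\mu=0$, gives
\begin{equation}\label{eq:force}
\Big|F\cdot\pi w+12j\sum_i\int_{I_i}\frac{\tilde g-\tilde\mu\eta/2}{\eta^3}\Big|\le Cp_0+C\int_\G\frac{|\nabla^2\psi_q|}\eta .
\end{equation}
The right-hand side is at most $Cp_0\dd^{-1/4}$. Taking $\tilde\Psi=1$, for which $\pi w=0$, we obtain $|j|\le Cp_0\dd^{9/4}$.

We now prove an estimate of Saint-Venant type:
\begin{equation}\label{eq:weighted}
\|\eta^{-1/2}\nabla^2\psi_q\|_\G\le Cp_0 .
\end{equation}
In $\G_i$, write $\psi_q=\psi^0+\psi^1$ with $\psi^1=j(1-N_0(y/\eta))$. By \eqref{eq:eta},
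\[
\|\eta^{-1/2}\nabla^2\psi^1\|_{\G}\le C|j|\dd^{-7/4}\le Cp_0 .
\]
The function $\psi^0$ and its gradient vanish at $y=0$ and $y=\eta$. Poincar\'e's inequality on vertical segments gives
\[
\|\psi^0/\eta^2\|_\G+\|\nabla\psi^0/\eta\|_\G\le C\|\nabla^2\psi^0\|_\G\le Cp_0 .
\]
Let $\rho=\chi_i(x)\eta^{-1/2}$, where $\chi_i$ is a cutoff supported inside $I_i$ and equal to $1$ on its middle half. Then $|(\rho^2)'|\le C\rho/\eta$ and $|(\rho^2)''|\le C/\eta^2$. The function $\phi=\rho^2\psi^0$, extended by zero outside $\G_i$, satisfies $\np\phi\in\V_0(q)$ and
\[
\nabla^2\phi=\rho^2\nabla^2\psi_q+\rho R_1+R_2\ \text{ in }\G_i,\qquad\|R_1\|_{\G_i}+\|R_2\|_{\G_i}\le Cp_0 .
\]
By \eqref{eq:NS}, $|\int\nabla^2\psi_q:\nabla^2\phi|\le\int|v_q|^2|\nabla^2\phi|$. Since $\rho^2\le1/y$ in $\G_i$,
\[
\|\rho|v_q|^2\|_{\G_i}^2\le\|v_q/y\|\,\|v_q\|_{L^6}^3\le Cp_0^4 .
\]
Hence $N=\|\rho\nabla^2\psi_q\|_{\G_i}$ satisfies $N^2\le Cp_0N+Cp_0^2$. As $\eta\ge c$ where $\chi_i\ne1$, this proves \eqref{eq:weighted}.

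Since $\|\eta^{-1/2}\|_\G\le C$, the right-hand side of \eqref{eq:force} is in fact $O(p_0)$. Taking $\tilde\Psi=1$ again gives $|j|\le Cp_0\dd^{5/2}$. For a general $\tilde\Psi$, the sum in \eqref{eq:force} is $O(\dd^{-5/2})$. Therefore $|F(q)|\le Cp_0$.

\subsection{Dependence on the position}
Let $u\in\V(q)$ and $\zeta=\pi u$. We differentiate \eqref{eq:NS} along a deformation that is allowed to slide on the lower wall. Let $\Theta$ be a smooth function with $\Theta(0)=0$ and $\Theta=1$ on $[1,\infty)$. Let $R_\eps$ be the rigid motion taking the position $q$ to $q+\eps\zeta$, and set
\[
\Xi_\eps={\rm id}+\chi\,\operatorname{diag}\big(1,\Theta(y/\eta)\big)(R_\eps-{\rm id}),\qquad X=\partial_\eps\Xi_\eps|_{\eps=0}.
\]
For small $\eps$, the map $\Xi_\eps$ is a smooth diffeomorphism of $\overline A$ that preserves each wall and takes $B(q)$ to $B(q+\eps\zeta)$.

In $\G$ we have $X=(\mu-\omega y,\ g'(x)\Theta(y/\eta))$, and $|g'|\le C\sqrt{\eta D}$ by \eqref{eq:trace2}. Thus
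\begin{equation}\label{eq:X}
|X|+\eta^{1/2}|\nabla X|+\eta^{3/2}|\nabla^2X|\le C\sqrt D\qquad\text{in }\G .
\end{equation}
Outside $\G$, the field $X$ and its first two derivatives are $O(\sqrt D)$, and $X$ has bounded support.

The field $\np(\psi_{q+\eps\zeta}\circ\Xi_\eps-\psi_q)$ belongs to $\V_0(q)$. It is smooth in $\eps$, by the implicit function theorem applied to the pull-back of \eqref{eq:NS}. Let $\np\dot\psi$ be its derivative at $\eps=0$. For a function $\phi$, put
\[
\mathsf e(\phi)=|\nabla X||\nabla^2\phi|+|\nabla^2X||\nabla\phi| .
\]
Let $\np\phi\in\V_0(q)$ have bounded support. Test \eqref{eq:NS} at $q+\eps\zeta$ with $\np(\phi\circ\Xi_\eps^{-1})$, change variables, and differentiate at $\eps=0$. By the chain rule, $\np\dot\psi$ solves the linearization of \eqref{eq:NS} at $U_q$, with a right-hand side whose value on $\np\phi$ is at most
\begin{equation}\label{eq:rhs}
C\int_A\Big(\mathsf e(\psi_q)|\nabla^2\phi|+|\nabla^2\psi_q|\,\mathsf e(\phi)+\mathsf e(\psi_q)|\nabla\psi_q||\nabla\phi|\Big).
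\end{equation}
By \eqref{eq:X}, \eqref{eq:weighted} and Poincar\'e's inequality on vertical segments,
\[
\|\mathsf e(\psi_q)\|\le Cp_0\sqrt D,\qquad
\|\eta^{1/2}\mathsf e(\phi)\|_\G+\|\mathsf e(\phi)\|_{L^2(A\setminus\G)}\le C\sqrt D\,\|\nabla^2\phi\| .
\]
Using \eqref{eq:weighted} once more for the middle term, we see that \eqref{eq:rhs} is at most $Cp_0\sqrt D\|\nabla^2\phi\|$. Test functions with bounded support are dense in $\V_0(q)$, so coercivity gives $\|\nabla^2\dot\psi\|\le Cp_0\sqrt D$.

Finally, $\partial_\zeta U_q=\np(\dot\psi-X\cdot\nabla\psi_q)$, and $\|\nabla(X\cdot\nabla\psi_q)\|\le Cp_0\sqrt D$ by \eqref{eq:X} and Hardy's inequality. This completes the proof of \eqref{eq:steady}. \qed

\section{Trapping by coupled springs}\label{app:B}

We justify Remark \ref{rem:H}. Any positive definite quadratic form satisfies the hypotheses on the potential stated in \cite[Section 1.2]{BHPS}.

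\begin{proposition}
Let $B_{eq}$ be the ellipse with semi-axes $1$ and $e\in(0,1)$, and let $L>1$, $\PP=\PP_2$ and $p_0=0$. There are a positive definite quadratic form $H$ and an initial datum such that no weak solution with this datum satisfies $q(t)\to0$.
\end{proposition}

\begin{proof}
Identify $q$ with $(h,\theta)$. The distance to the lower wall is
\[
d(q)=L+h-\sqrt{\sin^2\theta+e^2\cos^2\theta}.
\]
Choose $\bar q$ with $d(\bar q)=0$ and $\bar\theta=k\pi-\pi/4$, and let $\mathbf n=\nabla d(\bar q)$. The number $\partial_\theta d(\bar q)$ is positive and independent of the integer $k$. So $\mathbf n\cdot\bar q>0$ for $k$ large. For $N>0$, the form
\[
H(q)=\frac{(\mathbf n\cdot q)^2}{2\,\mathbf n\cdot\bar q}+\frac N2(\bar q^\perp\cdot q)^2
\]
is positive definite, and $\nabla H(\bar q)=\nabla d(\bar q)$. The second derivative of $H-d$ at $\bar q$ in the direction $\mathbf n^\perp$ is $N(\mathbf n\cdot\bar q)^2-\nabla^2d(\bar q)\mathbf n^\perp\cdot\mathbf n^\perp$, which is positive for large $N$. By the second-order sufficient condition for constrained minima, $\bar q$ is a strict local minimum of $H$ on $\overline\Q$.

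Choose a small circle around $\bar q$ that does not enclose or meet $0$. On its intersection with $\overline\Q$ we have $H\ge H(\bar q)+\delta$ for some $\delta>0$. Start from rest at a point $q_0\in\Q$ inside the circle with $H(q_0)<H(\bar q)+\delta$. For $p_0=0$, identity \eqref{eq:energy} gives $H(q(t))\le H(q_0)$. So $q(t)$ never crosses the circle.
\end{proof}

\end{document}
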